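# The rate–distance trade-off for permutation codes in the Chebyshev metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P(n,d)$ be the largest number of permutations of length $n$ with pairwise $\ell_\infty$-distance at least $d$. We determine $\log P(n,d)$ to within $11nd^{-2/3}$ for all $n\ge d$. This gives the optimal rate at every relative distance, closing the gap between the bounds of Tamo and Schwartz and of Kløve, Lin, Tsai and Tzeng. Our codes come from rounding lattice points to permutations with the "minimal push-up" operation of En Gad, Jiang and Bruck. The optimal rate is attained with polynomial-time encoding and decoding, and it equals the zero-error capacity of rank modulation under limited-magnitude errors.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$. Logarithms are natural unless a base is shown. For $\pi,\sigma\in S_n$ put
$$\|\pi-\sigma\|=\max_i|\pi_i-\sigma_i|.$$
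Let $P(n,d)$ be the largest size of a subset of $S_n$ with pairwise distances at least $d$. In rank modulation, $\pi_i$ is the rank of memory cell $i$, and such a code protects against a bounded change in every rank. The basic asymptotic problem is to find the optimal rate $\frac1n\log_2P(n,d)$ when $d/n\to\delta$.

### Previous results

Write $n=kd+s$ with $0\le s<d$. The known lower bounds are as follows.

* Kløve, Lin, Tsai and Tzeng [2] and Tamo and Schwartz [3] permute each residue class modulo $d$, obtaining $((k+1)!)^s(k!)^{d-s}$ codewords. Both papers also give a Gilbert–Varshamov bound. Hirobe and Kasai [4] showed that codes built by the recursive extension of [2] cannot beat the residue-class code.
* Yehezkeally and Schwartz [5] improved the rate using Gray codes.
* Bereg, Haghpanah, Malouf and Sudborough [6] proved $P(n,2)=n!/2^{\lfloor n/2\rfloor}$ and tabulated codes for $n\le18$. These give asymptotic bounds through the product inequality $P(rn,rd)\ge P(n,d)^r$ of [2].

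The best upper bounds come from the code–anticode inequality of [3]:
$$P(n,d)\,A(n,d)\le n!.\tag{1}$$
Here $A(n,d)$ is the largest size of a subset of $S_n$ with all distances less than $d$. Schwartz and Tamo [7] found the optimal anticodes for half of the parameter range.

The table compares achievable rates, in bits per cell.

| $\delta$ | [2, 3] | [5] | products of the codes in [6] | optimal rate (this paper) |
|---|---|---|---|---|
| 1/2 | 0.500 | 0.792 | 0.831 | **1** |
| 1/3 | 0.862 | 1.000 | 1.239 | **1.585** |
| 1/4 | 1.146 | 1.458 | 1.523 | **2** |

To my knowledge, the published upper and lower bounds for these codes do not meet at any $0<\delta<1$.

### New results

For $x\in[n]$, let $m_d(x)$ be the number of elements of $[n]$ congruent to $x$ modulo $d$. With $0^0=1$, define
$$U(n,d)=\prod_{x=1}^n m_d(x)=(k+1)^{(k+1)s}\,k^{k(d-s)}.$$

**Theorem 1.** For all $1\le d\le n$,
$$U(n,d)\,e^{-11nd^{-2/3}}\le P(n,d)\le U(n,d).$$

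**Corollary 2.**

(a) If $n\to\infty$ and $d/n\to\delta\in(0,1]$, then $\frac1n\log_2P(n,d)\to R(\delta)$, where
$$R(\delta)=(k+1)(1-k\delta)\log_2(k+1)+k\big((k+1)\delta-1\big)\log_2k,\qquad k=\lfloor1/\delta\rfloor .$$
That is, $R$ is the piecewise linear function through the points $(1/k,\log_2k)$.

(b) If $d\to\infty$ and $d=o(n)$, then $P(n,d)^{1/n}=(1+o(1))\,n/d$.

(c) If $d\to\infty$, then $A(n,d)=e^{o(n)}\,n!/U(n,d)$, and (1) is tight up to a factor $e^{o(n)}$.

The upper bound of [3] equals $R(\delta)$ when $\delta\ge1/2$ or $1/\delta$ is an integer, but it is not tight in general. At $\delta=2/5$ it is $1.371$, whereas $R(2/5)=1.351$.

**Theorem 3 (explicit codes).** Let $1\le d\le n$ and $k=\lfloor n/d\rfloor$.

(a) There is a code of distance at least $d$ and size at least $U(n,d)\exp(-O(n\log(2d)/\sqrt d))$ that can be encoded, and decoded from errors of magnitude $\lfloor(d-1)/2\rfloor$, in time polynomial in $n$.

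(b) There is an explicit code of distance at least $d$ and size at least $U(n,d)\,(e(d+1))^{-(k+1)^2}$. Thus $P(n,d)$ is determined up to a polynomial factor when $d=\Theta(n)$. Moreover, for $1\le r\le d$,
$$\frac1{r+1}\binom{2r}{r}\le P(d+r,d)\le4^r .$$

Correcting errors of magnitude $t$ requires only that the balls of radius $t$ in $S_n$ around the codewords be disjoint. This is weaker than requiring distance $2t+1$, because two permutations need not have a midpoint in $S_n$. Let $M(n,t)$ be the largest size of a code with disjoint balls of radius $t$.

**Theorem 4 (zero-error capacity).** If $n\to\infty$ and $t/n\to\tau\in(0,1/2)$, then $\frac1n\log_2M(n,t)\to R(2\tau)$.

For fixed $d\ge3$ we do not determine the exact exponential constant. Section 6 does improve the known lower bounds by an exponential factor for every such $d$.

### Method and credit

En Gad, Jiang and Bruck [1] introduced minimal push-up to reduce the cost of rewriting a flash memory. Each cell is raised only as far as needed to lie above its predecessor in the target order. We use this operation to turn a lattice point into a permutation. If no cell rises by more than $g$, then at most $g$ is lost in distance.

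Several other ingredients are classical. The averaging over lattice translates is the Bassalygo–Elias argument. The vectors we round are parking functions in the sense of Konheim and Weiss. The upper bound is a volume argument of the kind used by Hansel and Tuza and in the theory of Körner's graph entropy.

Golowich, Kim and Zhou [8] obtained $2^{n-o(n)}$ graph-different permutations from disjoint complete bipartite subgraphs. The range $\delta\ge1/2$ of Corollary 2(a) can also be reached with their construction, and the code of Theorem 3(a) is a multipartite relative of it.

## 2. The upper bound

Arrange $[n]$ in rows of length $d$, so that $x$ lies in row $j(x)=\lceil x/d\rceil$. The columns are the residue classes. Hence $j(x)\le m_d(x)$, the function $m_d$ is non-increasing along each row, and any two of its values differ by at most one. Define
$$J_x=\Big[\frac{j(x)-1}{m_d(x)},\ \frac{j(x)}{m_d(x)}\Big)\subseteq[0,1).$$

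**Lemma 5.** If $x'\ge x+d$, then $J_x\cap J_{x'}=\emptyset$.

*Proof.* Write $j,m$ and $j',m'$ for the parameters of $x$ and $x'$. We have $j'\ge j+1$, and it suffices to show $(j'-1)/m'\ge j/m$.

If $j'=j+1$, then $x'-d$ is in the same row as $x$ and is at least $x$. So $m'\le m$, and the inequality follows. If $j'\ge j+2$, then $(j'-1)/m'\ge(j+1)/(m+1)\ge j/m$. ∎

To each $\pi\in S_n$ attach the box $J_{\pi_1}\times\dots\times J_{\pi_n}\subseteq[0,1)^n$. Its volume is $1/U(n,d)$. By Lemma 5, permutations whose boxes share a point are at distance less than $d$. Integrating over the unit cube gives the following.

**Lemma 6.** Every $C\subseteq S_n$ has a subset of size at least $|C|/U(n,d)$ in which all distances are less than $d$.

Taking $C$ to be a code gives $P(n,d)\le U(n,d)$. Taking $C=S_n$ gives $A(n,d)\ge n!/U(n,d)$.

We also need to know that $U$ varies slowly. Let $h$ be the piecewise linear interpolation of $x\log x$ at the non-negative integers. Then
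$$\log U(n,d)=d\,h(n/d).\tag{2}$$
Regard the right side as a function of real $n,d>0$. Where $k<n/d<k+1$ and $k\ge1$, its partial derivatives in $n$ and $d$ are, respectively,
$$\log(k+1)+k\log(1+1/k)\qquad\text{and}\qquad -k(k+1)\log(1+1/k).$$
Both have absolute value at most $k+1$. Both derivatives vanish where $n/d<1$. Consequently, for $d\le n$, $1\le n'\le n$ and $D\ge d$,
$$\log U(n',D)\ge\log U(n,d)-\frac{2n}{d}\big((n-n')+(D-d)\big).\tag{3}$$

## 3. The lower bound

### 3.1 Rounding by minimal push-up

Let $y\in[n]^n$ be a vector of cell levels, with ties allowed. List the cells as $c_1,\dots,c_n$ in non-decreasing order of level, breaking ties by index. Minimal push-up gives cell $c_r$ the new level $\ell_r$, where
$$\ell_1=y_{c_1},\qquad \ell_r=\max\{\ell_{r-1}+1,\ y_{c_r}\}.$$
As in the proof of [1, Theorem 1], induction gives
$$\ell_r=r+\max_{j\le r}\,(y_{c_j}-j).\tag{4}$$
Denote the vector of new levels by $\hat y$, so that $\hat y_{c_r}=\ell_r$.

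For $0\le x\le n$ put
$$Q_x=|\{i:y_i\le x\}|-x.$$
Note that $Q_0=Q_n=0$. Call $y$ **$g$-good** if $0\le Q_x\le g$ for all $x$.

**Lemma 7.** If $y$ is $g$-good, then $\hat y\in S_n$ and $0\le\hat y_i-y_i\le g$ for all $i$. If $y\ne y'$ are $g$-good and congruent modulo $D$ in every coordinate, then $\|\hat y-\hat y'\|\ge D-g$.

*Proof.* If $y_{c_r}=x$, then $x+Q_{x-1}\le r\le x+Q_x$. Hence $0\le r-y_{c_r}\le g$. In particular $y_{c_1}=1$, and (4) gives $\ell_r=r$. This proves the first claim.

For the second, we may assume that $y'_i\ge y_i+D$ for some $i$. Then $\hat y'_i\ge y_i+D\ge\hat y_i+D-g$. ∎

### 3.2 Choosing the lattice translate

Let $T$ be the matrix indexed by $a,b\in\{0,\dots,g\}$ with
$$T(a,b)=\frac{e^{-1}}{(b-a+1)!}\quad\text{if }b\ge a-1,\qquad T(a,b)=0\quad\text{otherwise}.$$

**Proposition 8.** For every integer $g\ge1$,
$$P(n,d)\ge e^{-g}\,U(n,d+g)\,T^n(0,0).$$

*Proof.* Put $D=d+g$ and $m=m_D$. Choose $z\in[n]^n$ uniformly at random. By Lemma 7, the $g$-good vectors $y\equiv z\pmod D$ round to distinct words of a code of distance at least $d$. Taking the expected number of these vectors gives
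$$P(n,d)\ge n^{-n}\sum_{y\text{ good}}\ \prod_{i=1}^n m(y_i).\tag{5}$$

Fix a good $y$. The number of its coordinates equal to $x$ is $N_x=1+Q_x-Q_{x-1}$. Summation by parts yields
$$\sum_i\log m(y_i)=\log U(n,D)+\sum_{x=1}^{n-1}Q_x\big(\log m(x)-\log m(x+1)\big).$$
Let $\kappa=\lfloor n/D\rfloor$. If $\kappa=0$, then $m$ is constant and the last sum vanishes. Otherwise $m(x+1)>m(x)$ is possible only when $D\mid x$, and such an increase is from $\kappa$ to $\kappa+1$. The last sum is therefore at least $-g\kappa\log(1+1/\kappa)\ge-g$. So every product in (5) is at least $e^{-g}U(n,D)$.

Each admissible sequence $(Q_x)$ arises from $n!/\prod_xN_x!$ vectors $y$. The number of good vectors is thus
$$n!\,e^n\,T^n(0,0)\ge n^n\,T^n(0,0).$$
Substituting both estimates into (5) finishes the proof. ∎

### 3.3 Counting good vectors

**Lemma 9.** For $1\le g\le n$,
$$T^n(0,0)\ge\exp\Big(-2g-\frac{6n}{(g+2)^2}\Big).$$

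*Proof.* Put
$$\alpha=\frac{\pi}{g+2}\le\frac\pi3,\qquad \rho=\frac{\alpha}{\sin\alpha}<1.21,\qquad \zeta=\rho e^{\mathrm i\alpha}.$$
Since $\operatorname{Im}\zeta=\alpha$, the number $\lambda=e^{\zeta-1}/\zeta=e^{\alpha\cot\alpha-1}/\rho$ is real and positive. Define
$$F(a)=\operatorname{Im}\zeta^{a+1}=\rho^{a+1}\sin((a+1)\alpha).$$
Then $F(-1)=0$, and $F>0$ on $\{0,\dots,g\}$. For $0\le a\le g$, the exponential series gives
$$\sum_{b\ge a-1}\frac{e^{-1}F(b)}{(b-a+1)!}=\operatorname{Im}\big(\zeta^ae^{\zeta-1}\big)=\lambda F(a).\tag{6}$$

The terms with $b>g$ have a non-positive sum. To see this, write $b+1=p(g+2)+j$ with $p\ge1$ and $0\le j\le g+1$. Then $\sin((b+1)\alpha)=(-1)^p\sin(j\alpha)$, where $\sin(j\alpha)\ge0$. The coefficient $\rho^{b+1}/(b-a+1)!$ decreases in $b$ for $b\ge a$, because $\rho<2$. For each $j$ we therefore have an alternating series whose terms decrease in magnitude and whose first term is non-positive.

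It follows from (6) that $TF\ge\lambda F$ on $\{0,\dots,g\}$. Hence $(T^{n-g}F)(0)\ge\lambda^{n-g}F(0)$. Also
$$F(a)/F(0)\le(a+1)\rho^a\le(2\rho)^a\le e^g\qquad(0\le a\le g).$$
Thus $\sum_aT^{n-g}(0,a)\ge e^{-g}\lambda^{n-g}$.

From any state $a$ we may step down to $0$ and then stay there, with weight $e^{-1}$ per step. So $T^g(a,0)\ge e^{-g}$, and
$$T^n(0,0)\ge e^{-2g}\lambda^{n-g}.$$

Finally,
$$-\log\lambda=(1-\alpha\cot\alpha)+\log(\alpha/\sin\alpha)$$
is a power series in $\alpha^2$ with positive coefficients and no constant term. Its value at $\alpha=\pi/3$ is $0.585\ldots<2/3$. Therefore
$$0<-\log\lambda\le\tfrac23(3\alpha/\pi)^2=6/(g+2)^2,$$
and the lemma follows. ∎

### 3.4 Proofs of Theorem 1 and Corollary 2

Take $g=\lfloor d^{1/3}\rfloor$. Proposition 8, Lemma 9 and (3) give
$$\log P(n,d)\ge\log U(n,d)-\frac{2ng}{d}-3g-\frac{6n}{(g+2)^2}.$$
Since $d\le n$, the three losses are at most $2$, $3$ and $6$ times $nd^{-2/3}$, respectively. Together with Lemma 6, this proves Theorem 1.

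Part (a) of Corollary 2 follows from (2) and the continuity of $h$. Part (b) follows because $h(x)-x\log x$ is bounded. Part (c) follows from
$$n!/U(n,d)\le A(n,d)\le n!/P(n,d).\qquad∎$$

## 4. Explicit codes

The inequalities $N!\ge(N/e)^N$ and $b!\le e\sqrt b\,(b/e)^b$ give, for $a,b\ge1$,
$$\frac{(ab)!}{(b!)^a}\ge a^{ab}\,(e\sqrt b)^{-a}.\tag{7}$$

### Proof of Theorem 3(a)

Let $b=\lceil\sqrt d\,\rceil$ and $n'=b\lfloor n/b\rfloor$. Let $D$ be the least multiple of $b$ with $D\ge d+b-1$.

*Construction.* Group the levels $1,b+1,2b+1,\dots,n'-b+1$ by their residues modulo $D$. To a group of $a$ levels assign its own fixed set of $ab$ cells from $[n']$. A message specifies, for each group, a way of placing exactly $b$ of its cells on each of its levels. Each cell $i>n'$ has level $i$.

Every resulting vector $y$ is $(b-1)$-good, and all these vectors are congruent modulo $D$. The codeword is $\hat y$. By Lemma 7 the distance is at least $D-b+1\ge d$.

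*Size.* A group of $a$ levels accounts for $b$ residue classes of $[n']$ modulo $D$, each of size $a$. By (7), the code has at least $U(n',D)(e\sqrt b)^{-n'/b}$ words. Since $(n-n')+(D-d)<3b$, inequality (3) gives the stated size.

*Algorithms.* Encoding consists of lexicographic unranking of multiset permutations, followed by minimal push-up. To decode, suppose that $\|\sigma-\hat y\|\le t=\lfloor(d-1)/2\rfloor$. Then
$$\sigma_i-t-(b-1)\le y_i\le\sigma_i+t.$$
This interval contains $2t+b\le D$ integers, so the known residue of $y_i$ determines $y_i$. Ranking the multiset permutations recovers the message. All steps take polynomial time. ∎

### Proof of Theorem 3(b)

The array of Section 2 splits into two rectangles. One has $k+1$ rows and $s$ columns, and the other has $k$ rows and $d-s$ columns. We construct a set of orderings of the entries of each rectangle, and concatenate.

Consider a rectangle with $a$ rows and $b$ columns. Take all orderings of its entries such that:

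* each row is used from left to right;
* every prefix uses at least as many entries of row $j+1$ as of row $j$, for each $j<a$.

Two such orderings first differ at a position where they use rows $j<j'$. Suppose their common prefix has used $p$ entries of row $j$ and $p'$ entries of row $j'$. Then $p'\ge p$, so the two entries at that position differ by $(j'-j)d+p'-p\ge d$.

These orderings correspond to the standard Young tableaux of rectangular shape. By the hook-length formula, (7), and $\binom{b+j}{j}\le(b+1)^j$, their number is
$$f(a,b)=\frac{(ab)!}{(b!)^a}\prod_{j=0}^{a-1}\binom{b+j}{j}^{-1}\ \ge\ a^{ab}e^{-a}(b+1)^{-a^2/2}.$$
This also holds for $b=0$. The concatenated code therefore has size
$$f(k+1,s)\,f(k,d-s)\ge U(n,d)\,e^{-(2k+1)}(d+1)^{-(k^2+k+1/2)},$$
which implies the stated bound.

If $n=d+r$ with $1\le r\le d$, the size is the Catalan number $f(2,r)$, and $U(n,d)=4^r$. ∎

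## 5. Zero-error capacity

The lower bound in Theorem 4 follows from $M(n,t)\ge P(n,2t+1)$. For the upper bound, we show that a set of diameter somewhat below $2t$ contains only $e^{o(n)}$ permutations with disjoint balls.

Given $\pi,\sigma\in S_n$, put $u_i=\min(\pi_i,\sigma_i)$ and $v_i=\max(\pi_i,\sigma_i)$. For integers $a,b$ define
$$X(a,b)=|\{i:\ u_i\le a,\ v_i>b\}|.$$

**Lemma 10.** Suppose that $\|\pi-\sigma\|\le2t$ and that the balls of radius $t$ about $\pi$ and $\sigma$ are disjoint. Then there are $1\le a\le b<n$ with
$$X(a,b)\ge1\qquad\text{and}\qquad X(a,b)+b-a>2t.$$

*Proof.* We have $X(0,0)=X(n,n)=0$. If $X(c,c)>2t$ for some $c$, take $a=b=c$. So assume that $X(c,c)\le2t$ for all $c$.

The integer intervals $I_i=[v_i-t,u_i+t]\cap[n]$ are non-empty. A system of distinct representatives for them would be a permutation in both balls. By Hall's theorem, some interval $[A,B]\subseteq[n]$ therefore contains $N>B-A+1$ of the $I_i$.

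Set $a=B-t$ if $B<n$, and $a=n$ otherwise. Set $b=A+t-1$ if $A>1$, and $b=0$ otherwise. Then $N=X(a,b)$. Since $N\ge1$, we have $a\ge1$ and $b<n$.

Suppose that $b<a$. For $0\le c\le n$, the numbers $|\{i:u_i\le c\}|$ and $|\{i:v_i\le c\}|$ have sum $2c$ and difference $X(c,c)$. Hence
$$N=|\{i:u_i\le a\}|-|\{i:v_i\le b\}|=\Big(a+\tfrac12X(a,a)\Big)-\Big(b-\tfrac12X(b,b)\Big)\le B-(A-1),$$
a contradiction.

Thus $1\le a\le b<n$, which forces $A>1$ and $B<n$. Now $X(a,b)>B-A+1=2t-(b-a)$. ∎

*Proof of Theorem 4.* Put $w=\lceil n^{4/5}\rceil$, $z=\lceil n/w\rceil$ and $\Delta=2t-3w$. For large $n$ we have $0\le\Delta<n$ and $z\ge2$. Let $C$ be a code with disjoint balls of radius $t$. By Lemma 6, it has a subset $C'$ of diameter at most $\Delta$ with
$$|C|\le|C'|\,U(n,\Delta+1).\tag{8}$$

For each pair in $C'$, choose $(a,b)$ as in Lemma 10 and colour the pair $(\lceil a/w\rceil,\lceil b/w\rceil)$. There are at most $z^2$ colours. Consider a monochromatic set of $K\ge2$ permutations, and fix the $(a,b)$ chosen for one of its pairs. Put $L=\Delta-(b-a)$. That pair has $X(a,b)\ge1$, so $L\ge1$.

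Increasing $a$ by one increases $X$ by $0$, $1$ or $2$. Increasing $b$ by one decreases $X$ by $0$, $1$ or $2$. In either case $X(a,b)+b-a$ changes by at most one. Every pair in the monochromatic set therefore satisfies $X(a,b)+b-a>2t-2w$, that is,
$$X(a,b)>L+w.$$

We now count as in the Plotkin bound. A coordinate counted by $X(a,b)$ has one entry in $[b+1-\Delta,a]$ and the other in $[b+1,a+\Delta]$. These are disjoint intervals of $L$ integers each. Let $p_i$ and $q_i$ be the numbers of our $K$ permutations whose $i$-th entry lies in the first and the second interval, respectively. Then $p_i+q_i\le K$ and $\sum_i(p_i+q_i)\le2KL$. Summing over all pairs,
$$\binom K2(L+w)<\sum_ip_iq_i\le\frac K4\sum_i(p_i+q_i)\le\frac{K^2L}{2}.$$
Thus $(K-1)w<L\le n$, and so $K\le z$.

By the standard Ramsey bound, for $q\ge2$ every $q$-colouring of the pairs of a set of size $q^{qK}$ has a monochromatic $K$-subset. Hence
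$$|C'|<(z^2)^{z^2(z+1)}=\exp\big(O(n^{3/5}\log n)\big).$$
Since $(\Delta+1)/n\to2\tau$, (8) and (2) give $\frac1n\log_2|C|\le R(2\tau)+o(1)$. ∎

## 6. Fixed distance

For fixed $d$, the known lower bounds have the form
$$P(n,d)\ge n!\,(\gamma+o(1))^{-n},\tag{9}$$
where a smaller $\gamma$ is better. Products of the distance-two codes of [6] give $\gamma=d\,2^{-\lfloor d/2\rfloor/d}\ge d/\sqrt2$. The Gilbert–Varshamov bound gives $\gamma=\mu_{d-1}$, where $\mu_r$ is the exponential growth rate of balls of radius $r$.

It is known that $\mu_2=2.333\ldots$, $\mu_3=3.061\ldots$ and $\mu_4=3.793\ldots$ [2], and that $\mu_r\ge(2r+1)/e$ [9]. The better of the two constants is thus $2.333\ldots$ for $d=3$ and $2.828\ldots$ for $d=4$. The following result improves both bounds for every $d\ge3$.

**Proposition 11.** Inequality (9) holds with $\gamma=2.14$ for $d=3$, with $\gamma=2.66$ for $d=4$, and with $\gamma=(d+2)/2.07$ for $d\ge5$.

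*Proof.* For $d\ge5$, apply Proposition 8 with $g=2$. The Perron eigenvalue $\Lambda$ of $eT$ is the largest root of
$$(\Lambda-1)^3-(\Lambda-1)-\tfrac16=0,$$
so $\Lambda>2.07$. Now use $T^n(0,0)=\Theta((\Lambda/e)^n)$ and $U(n,d+2)\ge(n/(d+2))^n$.

For $d=3,4$ we average the prefix recursion of [6]. For $S\subseteq[n]$, let $P(S)$ be the largest number of orderings of $S$ with pairwise distances at least $d$. If the elements of $E\subseteq S$ are pairwise at least $d$ apart, then $P(S)\ge\sum_{x\in E}P(S\setminus\{x\})$.

For $x\in S$, let $\omega(x,S)$ be the largest number of elements of $S$ in a window of $d$ consecutive integers containing $x$. Lay half-open segments of lengths $1/\omega(x,S)$ end to end, in increasing order of $x$. Let $E$ consist of those $x$ whose segments meet a uniformly random translate of $\mathbb Z$. The segments from any one window are consecutive and have total length at most one, so the elements of $E$ are at least $d$ apart. Taking expectations,
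$$P(S)\ge\sum_{x\in S}\frac{P(S\setminus\{x\})}{\omega(x,S)}.$$

Iterate this inequality and apply Jensen's inequality. We obtain
$$P(n,d)\ge n!\exp\Big(-\sum_x\mathbb E\log\omega(x,S_x)\Big),$$
where $S_x$ consists of $x$ and the elements after it in a uniformly random permutation.

Let $d\le x\le n-d+1$. Of the $2d-2$ nearest neighbours of $x$, the subset lying in $S_x$ has uniformly distributed size, and is uniform given its size. Direct counting shows that $\omega(x,S_x)$ takes the values $1,\dots,d$ with probabilities
$$\big(\tfrac15,\tfrac3{10},\tfrac12\big)\quad(d=3),\qquad\big(\tfrac17,\tfrac15,\tfrac9{35},\tfrac25\big)\quad(d=4).$$
The remaining $x$ contribute $O(1)$ to the sum. This gives the constants $2^{3/10}3^{1/2}<2.14$ and $2\cdot3^{9/35}<2.66$. ∎

The best constant in (9) for fixed $d\ge3$ remains open, as does the true order of the error term in Theorem 1.
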